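\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\toba}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

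\title[The standard filtration of a tensor category]{The standard filtration of a tensor category and the powers of the coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the standard filtration of Andruskiewitsch and Cuadra from Hopf algebras to arbitrary tensor categories, with no fiber functor and no condition on growth. The associated graded category consists of the comodules over a connected graded Hopf algebra, the diagram, in the center of the (ind-completed) subcategory generated by the simple objects. A tensor category is Frobenius exactly when this subcategory is Frobenius and the diagram has finite length. We also make this theorem effective. For a co-Frobenius Hopf algebra $H$ our bound says that the Hopf coradical equals $H_0^{\,3\ell-2}$, where $\ell$ is the length of the injective hull of the trivial comodule. Examples in every characteristic show that the linear order of this bound is optimal.
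\end{abstract}

\maketitle

\section*{Introduction}

The Hopf coradical $H_{[0]}$ of a Hopf algebra $H$ is the subalgebra generated by the coradical $H_0$. Its wedge powers form the standard filtration, introduced by Andruskiewitsch and Cuadra in \cite{AC}. When the antipode is injective, they showed that the associated graded Hopf algebra is a bosonization $R\#H_{[0]}$, where $R$ is a connected graded braided Hopf algebra called the diagram \cite[Theorem 1.3]{AC}. They then proved that $H$ is co-Frobenius precisely when $H_{[0]}$ is co-Frobenius and $\dim R<\infty$. In that case the standard filtration is finite and $H_{[0]}=H_0^{\,m}$ for some unspecified $m$ \cite[Theorem 2.5]{AC}.

Later, Andruskiewitsch, Cuadra and Etingof \cite{ACE} proved that the coradical filtration of a co-Frobenius Hopf algebra is finite. Their result extends to Frobenius tensor categories under the assumption of subexponential growth. Characterizations of Frobenius tensor categories through the Nakayama functor were given in \cite{SS}. Associated graded objects were studied for quasi-Hopf algebras in \cite{EG} and for dual quasi-bialgebras in \cite{AP}, in both cases when tensor products of simple objects are semisimple. Criteria for a finite dimensional $H$ to equal $H_{[0]}$ appear in \cite{XH}. We know of no earlier estimate for $m$.

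We improve \cite[Theorem 2.5]{AC} in two ways. The first is to prove it for \emph{every} tensor category $\C$. Let $\C_{[0]}$ be the tensor subcategory generated by the simple objects. In Section \ref{sec:standard} we construct the diagram $R$ and the graded category $\gr\C$, Theorem \ref{th:structure}. There is no algebra of coinvariants to start from, so we obtain $R$ from the injective hulls, by way of a Hopf comonad. Our main result, Theorem \ref{th:main}, states that $\C$ is Frobenius if and only if $\C_{[0]}$ is Frobenius and $R$ has finite length; the other equivalent conditions of \cite{AC} carry over as well. This covers comodules over coquasi-Hopf algebras with bijective antipode. It also covers Frobenius categories of superexponential growth, such as the one in \cite{HSS}, to which neither \cite{AC} nor \cite{ACE} applies.

The second improvement is quantitative, and is new for Hopf algebras too. Let $H$ be co-Frobenius and let $\ell$ be the composition length of the injective hull of $\ku$. Take $N\ge0$ and $m\ge1$ minimal with $H=H_{[N]}$ and $H_{[0]}=H_0^{\,m}$. Theorem \ref{th:main} gives
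\[
(N+1)(m+2)\le 3\ell,\qquad\text{and in particular}\qquad m\le 3\ell-2.
\]
In Theorem \ref{th:optimal} we construct, in every characteristic, co-Frobenius Hopf algebras with $m$ arbitrarily large and $m\ge \ell/6-1$. In characteristic $2$ we reach $m\ge\ell/2-1$. Thus the largest possible $m$ grows linearly with $\ell$. We do not determine the best constant, which lies between $1/2$ and $3$.

\subsection*{Conventions and notations}
The ground field $\ku$ is arbitrary until Subsection \ref{subsec:p}. A \emph{tensor category} $\C$ is an essentially small $\ku$-linear abelian rigid monoidal category with bilinear tensor product, finite dimensional Hom spaces, objects of finite length, and $\operatorname{End}(\one)=\ku$; see \cite{EGNO}. Then $\one$ is simple, and tensoring with a nonzero object is exact and faithful. We omit associativity constraints and write $\ell(X)$ for the length of $X$.

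The ind-completion $\Ind\C$ is a locally finite Grothendieck category whose tensor product is exact and preserves colimits. We write $E(M)$ for the injective hull of $M$ in $\Ind\C$. If $I$ is injective, so are $I\otimes M$ and $M\otimes I$. This follows by adjunction for $M\in\C$, and in general because directed unions of injectives are injective. The category $\C$ is \emph{Frobenius} if $E(\one)$ has finite length. For the finite dimensional comodules over a Hopf algebra $H$ with bijective antipode, this means that $H$ is co-Frobenius.

\section{The standard filtration}\label{sec:standard}

Let $\C$ be a tensor category. For $r\ge0$, let $\C^{(r)}$ consist of the subquotients of finite direct sums of objects $S_1\otimes\dots\otimes S_r$ with all $S_i$ simple. We have $\C^{(r)}\subseteq\C^{(r+1)}$ and $\C^{(r)}\otimes\C^{(s)}\subseteq\C^{(r+s)}$. We define:
\begin{itemize}
\item The \emph{Hopf coradical} $\C_{[0]}=\bigcup_r\C^{(r)}$. It is a tensor subcategory, which we also denote by $\Lc$.
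\item The \emph{standard filtration} of $M\in\Ind\C$. Here $M_{[-1]}=0$, and $M_{[n]}/M_{[n-1]}$ is the largest subobject of $M/M_{[n-1]}$ lying in $\Ind\Lc$.
\end{itemize}

By a \emph{filtered object} we mean $M\in\Ind\C$ with an exhaustive chain $0=M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots$ whose layers $\gr^nM=M_n/M_{n-1}$ lie in $\Ind\Lc$. The standard filtration is such a chain, since $\Lc$ contains the simple objects. By exactness, a tensor product of filtered objects is filtered, with $\gr(M\otimes N)=\gr M\otimes\gr N$. Induction on $n$ shows that, for $M$ filtered and any morphism $f:M\to N$,
\begin{equation}\label{eq:filtered}
f(M_n)\subseteq N_{[n]}.
\end{equation}
It follows that $M_{[n]}=M\cap N_{[n]}$ whenever $M\subseteq N$.

\begin{lemma}\label{lem:tensor}
If $X\in\Ind\Lc$ and $M\in\Ind\C$, then $(M\otimes X)_{[n]}=M_{[n]}\otimes X$ and $(X\otimes M)_{[n]}=X\otimes M_{[n]}$.
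\end{lemma}

\begin{proof}
By symmetry and induction it is enough to check that $(M\otimes X)_{[0]}\subseteq M_{[0]}\otimes X$, the other inclusion being clear. Let $Z\subseteq M\otimes X$ with $Z\in\Lc$. We may assume that $X\in\Lc$. The transpose $Z\otimes{}^*X\to M$ of the inclusion has image in $M_{[0]}$, so $Z\subseteq M_{[0]}\otimes X$.
\end{proof}

From now on $I,J$ denote injective objects of $\Ind\Lc$, and $E(I)$ carries its standard filtration. Since $E(I)_{[0]}$ is an essential extension of $I$ in $\Ind\Lc$, it equals $I$. Every $M\in\Ind\C$ embeds in $E(I)$, where $I$ is the injective hull of $M_{[0]}$ in $\Ind\Lc$, because $M_{[0]}$ is essential in $M$.

\begin{lemma}\label{lem:extend}
Let $M$ be filtered. Any $u:M_0\to I$ extends to a filtered morphism $\tilde u:M\to E(I)$, and $\gr\tilde u$ depends only on $u$.
\end{lemma}

\begin{proof}
An extension exists by injectivity and is filtered by \eqref{eq:filtered}. The difference of two extensions factors through $M/M_0$, which is filtered by $(M_{n+1}/M_0)_n$. By \eqref{eq:filtered} it maps $M_{n+1}$ into $E(I)_{[n]}$.
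\end{proof}

Hence $F(I)=\gr E(I)$ is an additive functor of $I$. We extend it to a left exact endofunctor $F=\bigoplus_{n\ge0}F^n$ of $\Ind\Lc$ by setting $F(X)=\ker(F(I^0)\to F(I^1))$, where $0\to X\to I^0\to I^1$ is an injective copresentation. Then $F^0=\id$. Let $\eta:\id\to F$ and $\varepsilon:F\to\id$ be the inclusion and the projection.

We shall use the following standard fact, in one or several variables. A natural transformation from an additive functor to a left exact functor, given on injective objects, extends uniquely to all objects. If both functors are left exact and the transformation is invertible on injectives, then it is invertible.

For every filtered $M$ there is a unique graded morphism
\[
c_M:\gr M\to F(M_0)\quad\text{with}\quad F(u)\,c_M=\gr\tilde u\quad\text{for all }u:M_0\to I.
\]
Indeed, let $u:M_0\to I^0$ start a copresentation. By Lemma \ref{lem:extend}, $\gr\tilde u$ lands in the kernel of $F(I^0)\to F(I^1)$, and any other map from $M_0$ to an injective factors through $u$. The morphism $c_M$ is natural for filtered maps and is the identity in degree $0$. Also $c_{E(I)}=\id$. Put
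\[
\mu_{I,J}=c_{E(I)\otimes E(J)}:F(I)\otimes F(J)\to F(I\otimes J),
\]
and extend this to a natural transformation $\mu_{X,Y}$ on $\Ind\Lc$.

\begin{proposition}\label{prop:monoidal}
The functor $F$ is lax monoidal, with structure maps $\mu$ and $\eta_\one$. The restrictions
\[
X\otimes F^n(Y)\to F^n(X\otimes Y),\qquad F^n(X)\otimes Y\to F^n(X\otimes Y)
\]
of $\mu$ are isomorphisms. In particular $F\cong-\otimes F(\one)$ is exact and preserves direct sums.
\end{proposition}

\begin{proof}
For filtered $M$ and $N$ we have
\begin{equation}\label{eq:cmult}
c_{M\otimes N}=\mu_{M_0,N_0}(c_M\otimes c_N).
\end{equation}
To see this, choose monomorphisms $u:M_0\to I$ and $v:N_0\to J$, and compose both sides with the monomorphism $F(u\otimes v)$. By naturality of $c$ and $\mu$, both become $\mu_{I,J}(\gr\tilde u\otimes\gr\tilde v)$.

By \eqref{eq:cmult}, both sides of the associativity axiom at injectives $I,J,J'$ equal $c_{E(I)\otimes E(J)\otimes E(J')}$. Taking $M=\one$ or $N=\one$ gives the unit axioms.

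By Lemma \ref{lem:tensor}, the injective object $I\otimes E(J)$ is the injective hull of $I\otimes J$, and its standard filtration is $(I\otimes E(J)_{[n]})_n$. So $c_{I\otimes E(J)}=\mu_{I,J}(\eta_I\otimes\id)$ is invertible. Thus the first restriction is invertible on injectives, and hence everywhere. The second is treated in the same way.
\end{proof}

We next define a comultiplication. For $M$ filtered, let $M^{(i)}=M/M_{i-1}$, filtered by $(M_{i+j}/M_{i-1})_j$. Let $p_i:\gr M\to\gr M^{(i)}$ be the projection. We define
\[
\delta_M:\gr M\to F(\gr M)=\bigoplus_iF(\gr^iM)
\]
to have components $c_{M^{(i)}}p_i$. It is natural for filtered maps and sends $\gr^nM$ into $\bigoplus_{i+j=n}F^j(\gr^iM)$. Put $\Delta_I=\delta_{E(I)}$ and extend this to $\Delta:F\to FF$.

Following \cite{BLV}, a \emph{Hopf comonad} is a lax monoidal comonad whose comultiplication and counit are monoidal transformations, and whose fusion operators $\mu_{FX,Y}(\Delta_X\otimes\id)$ and $\mu_{X,FY}(\id\otimes\Delta_Y)$ are invertible. A \emph{coaugmentation} is a morphism of monoidal comonads $\id\to F$.

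\begin{proposition}\label{prop:comonad}
$(F,\Delta,\varepsilon)$ is a Hopf comonad with coaugmentation $\eta$. The assignment $M\mapsto(\gr M,\delta_M)$ is a monoidal functor from filtered objects to $F$-comodules.
\end{proposition}

\begin{proof}
For filtered $M$ we have
\begin{equation}\label{eq:ccomult}
\Delta_{M_0}\,c_M=F(c_M)\,\delta_M.
\end{equation}
Indeed, after composing with $FF(u)$ for a monomorphism $u:M_0\to I$, this is the naturality of $\delta$ with respect to $\tilde u$.

Since $(M^{(i)})^{(j)}=M^{(i+j)}$, we have $F(p_i)\delta_M=\delta_{M^{(i)}}p_i$. The $i$-th components of $F(\delta_M)\delta_M$ and $\Delta_{\gr M}\delta_M$ are therefore
\[
F(c_{M^{(i)}})\,\delta_{M^{(i)}}\,p_i\qquad\text{and}\qquad\Delta_{\gr^iM}\,c_{M^{(i)}}\,p_i.
\]
They agree by \eqref{eq:ccomult}. So $\delta_M$ is coassociative, and taking $M=E(I)$ shows that $\Delta$ is too. The counit axioms hold because $c$ is the identity in degree $0$ and $c_{E(I)}=\id$.

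The projection $(M\otimes N)^{(i+j)}\to M^{(i)}\otimes N^{(j)}$ is filtered. In degree $0$ it is the projection of $\gr^{i+j}(M\otimes N)$ onto $\gr^iM\otimes\gr^jN$. Naturality of $c$ and \eqref{eq:cmult} give, component by component,
\begin{equation}\label{eq:dmult}
\delta_{M\otimes N}=\mu_{\gr M,\gr N}(\delta_M\otimes\delta_N).
\end{equation}
Applying \eqref{eq:ccomult} and \eqref{eq:dmult} to $E(I)\otimes E(J)$ we obtain
\[
\Delta_{I\otimes J}\,\mu_{I,J}=F(\mu_{I,J})\,\mu_{FI,FJ}\,(\Delta_I\otimes\Delta_J).
\]
The remaining compatibilities of $\Delta$, $\varepsilon$ and $\eta$ hold because $\mu$ and $\Delta$ preserve the total degree and are identities in degree $0$.

In total degree $t$, the first fusion operator is a finite matrix
\[
\bigoplus_{a=0}^tF^aX\otimes F^{t-a}Y\longrightarrow\bigoplus_{i=0}^tF^{t-i}(F^iX\otimes Y).
\]
Its entries vanish for $i>a$, and its diagonal entries are isomorphisms by Proposition \ref{prop:monoidal}. So it is invertible. The second fusion operator is handled symmetrically.
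\end{proof}

We now use a theorem of Brugui\`eres, Lack and Virelizier \cite[Section 5]{BLV}, in its dual form. For any monoidal category $\mathcal A$, the assignment $R\mapsto-\otimes R$ is an equivalence from Hopf algebras with invertible antipode in the center $\mathcal Z(\mathcal A)$ to coaugmented Hopf comonads on $\mathcal A$.

Thus $R=F(\one)$ is a Hopf algebra in $\mathcal Z(\Ind\Lc)$, which we call the \emph{diagram} of $\C$. Its half-braiding is $\sigma_X:R\otimes X\cong F(X)\cong X\otimes R$. Its multiplication is $\mu_{\one,\one}$ and its comultiplication is $\Delta_\one:R\to F(R)\cong R\otimes R$. These maps respect the grading $R^n=F^n(\one)$, and $R^0=\one$.

We define $\gr\C$ to be the category of right $R$-comodules whose underlying object lies in $\Lc$. It is a tensor category, with duals given by the antipode and its inverse. It contains $\Lc$ as the subcategory of trivial comodules. We identify $\Ind(\gr\C)$ with the comodules that are unions of subcomodules of finite length.

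\begin{theorem}\label{th:structure}
Let $\C$ be any tensor category. Its diagram $R$ is a connected graded Hopf algebra in $\mathcal Z(\Ind\C_{[0]})$, and:
\begin{enumerate}
\item[(i)] $\gr$ is a monoidal functor from filtered objects to $R$-comodules.
\item[(ii)] $(\gr\C)_{[0]}=\C_{[0]}$. If $M$ carries its standard filtration, then $\gr M$ lies in $\Ind(\gr\C)$ and $(\gr M)_{[n]}=\bigoplus_{i\le n}\gr^iM$.
\item[(iii)] If $I$ is injective in $\Ind\C_{[0]}$, then $\gr E(I)\cong I\otimes R$, and this is the injective hull of $I$ in $\Ind(\gr\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) is Proposition \ref{prop:comonad}.

(ii) Any comodule $X$ embeds in $F(X)$. The latter is filtered by the subcomodules $\bigoplus_{i\le n}F^i(X)$, with trivial layers. So the simple objects of $\gr\C$ are those of $\Lc$, and $(\gr\C)_{[0]}=\Lc$.

Let $M$ carry its standard filtration. Then $\gr M$ is the union of the $\gr M'$ with $M'\subseteq M$ of finite length. An embedding $M\subseteq E(I)$ shows that $c_M$ is a monomorphism. The largest trivial subcomodule of $\gr M$ is the kernel of the graded map $\delta_M-\eta$. In each positive degree $c_M$ is a component of this map, so the kernel is $\gr^0M$. Now $\gr M/\gr^0M=\gr M^{(1)}$, and $M^{(1)}$ carries its standard filtration. The claim follows by induction.

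(iii) The comodule $F(I)$ is cofree on an injective object, hence injective. By (ii) its socle lies in $I$.
\end{proof}

\begin{remark}
Let $\C$ be the category of finite dimensional comodules over a Hopf algebra $H$ with bijective antipode. Then $\C^{(r)}$ and $\C_{[0]}$ consist of the comodules over $H_0^{\,r}$ and $H_{[0]}$, respectively. For $I=H_{[0]}$ we have $E(I)=H$, with the standard filtration of \cite{AC}. So (iii) is the decomposition of $\gr H$ in \cite[Theorem 1.3]{AC}, up to a change of side.
\end{remark}

\section{Frobenius tensor categories}\label{sec:frobenius}

\subsection{The standard filtration of a Frobenius tensor category}

We say that the standard filtration of $\C$ is \emph{finite} if there is $N\ge0$ with $M=M_{[N]}$ for all $M$. We denote the least such $N$ by $N(\C)$. Likewise, $m(\C)$ denotes the least $r\ge1$ with $\C_{[0]}=\C^{(r)}$.

The next result does not need the Frobenius property. Its condition (d) plays the role of finite generation of $H$ over $H_{[0]}$.

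\begin{proposition}\label{prop:finite}
For any tensor category $\C$ the following are equivalent:
\begin{enumerate}
\item[(a)] The standard filtration is finite.
\item[(b)] $R^n=0$ for all large $n$.
\item[(c)] $R$ has finite length.
\item[(d)] There is $W\in\C$ such that every object of $\C$ embeds in $X\otimes W$ for some $X\in\C_{[0]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Leftrightarrow$ (b) holds because $\gr^nE(I)\cong I\otimes R^n$ and every object embeds in some $E(I)$. The implication (c) $\Rightarrow$ (b) is clear, and (d) $\Rightarrow$ (a) follows from Lemma \ref{lem:tensor}.

(b) $\Rightarrow$ (c) The idea is Sweedler's, who showed that a Hopf algebra containing a nonzero integral is finite dimensional \cite{Sw}. Write $\nabla$, $\Delta$, $\Ss$ for the multiplication, comultiplication and antipode of $R$. Let $R^N$ be the top nonzero component, so that $\nabla=\varepsilon\otimes\id$ on $R\otimes R^N$. Choose subobjects of finite length $0\ne T\subseteq R^N$ and $V\subseteq R$ with $\Delta(T)\subseteq V\otimes V$.

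We compute in the braided tensor product algebra $R\otimes R$, using Sweedler's notation as shorthand for morphisms. We have $1\otimes x=(\Ss(x_{(1)})\otimes1)\Delta(x_{(2)})$. Hence, for $t$ in $T$,
\[
(1\otimes x)\Delta(t)=(\Ss(x_{(1)})\otimes1)\Delta(x_{(2)}t)=(\Ss(x)\otimes1)\Delta(t).
\]
In other words,
\[
(\id\otimes\nabla)(\sigma_R\otimes\id)(\id\otimes\Delta)=(\nabla\otimes\id)(\Ss\otimes\Delta)\quad\text{on }R\otimes T.
\]
The right side is a monomorphism, since $\Ss$ and $(\nabla\otimes\id)(\id\otimes\Delta)$ are invertible, and its image lies in $R\otimes V$. The image of the left side lies in $V\otimes R$, by naturality of $\sigma$. So $R\otimes T$ embeds in $V\otimes V$, and $R$ has finite length.

(a) $\Rightarrow$ (d) Let $N=N(\C)$ and pick $Y\in\C$ with $Q=Y/Y_{[N-1]}\ne0$. Then $Q\in\Lc$. Put $E=E(I)$. By Lemma \ref{lem:tensor},
\[
(I\otimes Y)\cap(E\otimes Y)_{[N-1]}=I\otimes Y_{[N-1]}.
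\]
So $I\otimes Q$ embeds in $(E\otimes Y)/(E\otimes Y)_{[N-1]}$, which belongs to $\Ind\Lc$. This embedding splits, as $I\otimes Q$ is injective in $\Ind\Lc$. We obtain a morphism $E\otimes Y\to I\otimes Q$ that extends the projection $I\otimes Y\to I\otimes Q$.

Its transpose $E\to I\otimes Q\otimes Y^*$ restricts on $I$ to $\id_I$ tensored with a nonzero map $\one\to Q\otimes Y^*$. Since $I$ is essential in $E$, the transpose is a monomorphism. Take $W=Q\otimes Y^*$.
\end{proof}

The following lemma rests on the observation behind Radford's equality $H=H_0E(\ku)$ \cite{R}, namely that $E(S)$ embeds in $E(\one)\otimes S$. The counting in steps of three is modelled on the usual bound for the diameter of a Cayley graph.

\begin{lemma}\label{lem:three}
Suppose that the injective hull $E$ of $\one$ in $\Ind\C_{[0]}$ has finite length $\ell_0$. Then $m(\C)\le3\ell_0-2$.
\end{lemma}

\begin{proof}
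Let $E_r$ be the largest subobject of $E$ in $\C^{(r)}$. Take $X\in\C^{(r)}$ with socle $\bigoplus_jS_j$, where the $S_j$ are simple. The object $\bigoplus_jE\otimes S_j$ is injective in $\Ind\Lc$ and contains this socle, so $X$ embeds in it. The transpose $X\otimes{}^*S_j\to E$ of each component has image in $E_{r+1}$. Therefore
\begin{equation}\label{eq:three}
X\subseteq\bigoplus_jE_{r+1}\otimes S_j.
\end{equation}

Suppose that $E_{r+3}=E_r$. Applying \eqref{eq:three} to the objects of $\C^{(r+2)}$ gives $\C^{(r+2)}=\C^{(r+1)}$. By induction $\C_{[0]}=\C^{(r+1)}$.

The chain $\one=E_0\subseteq E_3\subseteq E_6\subseteq\cdots$ has at most $\ell_0-1$ strict inclusions. So $E_{3j}=E_{3j+3}$ for some $j\le\ell_0-1$, and $m(\C)\le3j+1\le3\ell_0-2$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
For any tensor category $\C$ the following are equivalent:
\begin{enumerate}
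\item[(i)] $\C$ is Frobenius.
\item[(ii)] $\C_{[0]}$ is Frobenius, and there is $W\in\C$ such that every object of $\C$ embeds in $X\otimes W$ for some $X\in\C_{[0]}$.
\item[(iii)] $\C_{[0]}$ is Frobenius and the standard filtration is finite.
\item[(iv)] $\gr\C$ is Frobenius.
\item[(v)] $\C_{[0]}$ is Frobenius and the diagram $R$ has finite length.
\end{enumerate}
In this case, with $\ell=\ell(E(\one))$, we have
\[
(N(\C)+1)\,(m(\C)+2)\le3\ell.
\]
\end{theorem}

\begin{proof}
Conditions (ii), (iii) and (v) are equivalent by Proposition \ref{prop:finite}. Let $I$ be the injective hull of $\one$ in $\Ind\C_{[0]}$, so that $E(I)=E(\one)$. By Theorem \ref{th:structure}(iii), the injective hulls of $\one$ for $\C$ and for $\gr\C$ both have length $\ell(I\otimes R)$. This is finite exactly when $\ell(I)$ and $\ell(R)$ are finite. Hence (i), (iv) and (v) are equivalent.

Assume that these conditions hold. Once a layer of a standard filtration vanishes, so do all later layers. Thus $R^n\ne0$ for $0\le n\le N(\C)$. Together with Lemma \ref{lem:three} this gives
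\[
3\ell=3\,\ell(I\otimes R)\ge3\,\ell(I)\,\ell(R)\ge(m(\C)+2)(N(\C)+1).\qedhere
\]
\end{proof}

\begin{corollary}
If $H$ is a co-Frobenius Hopf algebra and $\ell=\ell(E(\ku))$, then $H_{[0]}=H_0^{\,3\ell-2}$.
\end{corollary}

\begin{proof}
The antipode is bijective by \cite{R}, so Theorem \ref{th:main} applies to the finite dimensional $H$-comodules.
\end{proof}

If tensor products of simple objects are semisimple, then the standard filtration is the socle filtration. For this class we obtain the conclusion of \cite[Theorem 2.5]{ACE}, together with its converse, without a growth hypothesis.

\begin{corollary}
A tensor category in which tensor products of simple objects are semisimple is Frobenius if and only if it has finite Loewy length. \qed
\end{corollary}

\subsection{Examples in positive characteristic}\label{subsec:p}

In the rest of the paper $\ku$ is algebraically closed, and we show that $m$ can grow linearly with $\ell$. For a Hopf algebra $H$, we write $m(H)$ for the value of $m$ on its finite dimensional comodules.

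\begin{proposition}\label{prop:charp}
Let $\operatorname{char}\ku=p>0$ and $n=p^s$. Consider the quotient Hopf algebra of $\mathcal O(SL_2)$ given by
\[
H=\ku[a,b,c,d]/(ad-bc-1,\ a^p-1,\ d^p-1,\ c^p,\ b^{pn}).
\]
Then $H=H_{[0]}$, $\ell(E(\ku))=4n$, and $m(H)\ge(pn-1)/(p-1)$.
\end{proposition}

\begin{proof}
We have $H=\mathcal O(G)$, where $G$ is the inverse image under the Frobenius map of the unipotent group scheme $\alpha_n=\operatorname{Spec}\ku[t]/(t^n)$. So $G/G_1\cong\alpha_n$, where $G_1$ is the first Frobenius kernel of $SL_2$. Let $V$ be the natural representation. We use two standard facts \cite{J}. The simple $G_1$-modules are the symmetric powers $L(i)=S^iV$ with $0\le i<p$. The injective hull $Q$ of the trivial $G_1$-module has length $4$.

Let $M$ be a simple $G$-module. For some $i$, $\Hom_{G_1}(L(i),M)$ is a nonzero $\alpha_n$-module. It has a nonzero fixed vector, so $M\cong L(i)$. Hence $H_0$ contains $a,b,c,d$, and is spanned by polynomials of degree at most $p-1$ in them. In particular $H=H_{[0]}$.

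Consider the surjective algebra map $H\to\ku[b]/(b^{pn})$ with $a,d\mapsto1$ and $c\mapsto0$. It sends $H_0^{\,r}$ into the polynomials of degree at most $r(p-1)$. So $m(H)(p-1)\ge pn-1$.

By Frobenius reciprocity, $E(\ku)$ is induced from $Q$. Induction from $G_1$ to $G$ is exact, and it takes $L(i)$ to $L(i)\otimes\mathcal O(\alpha_n)$, which has length $n$. So $\ell(E(\ku))=4n$.
\end{proof}

\begin{remark}
The $G_1$-socle series of a $G$-module has at most three layers. Each layer is a sum of modules $L(i)\otimes M_i$ with $M_i$ an $\alpha_n$-module. So the coradical filtration of $H$ has at most $3(1+s(p-1))$ terms, whereas $m(H)\ge p^s$. Thus $m$ can be exponential in the length of the coradical filtration.
\end{remark}

\subsection{Examples in characteristic zero}

Now let $\operatorname{char}\ku=0$. We first construct a finite tensor category, and then derive a Hopf algebra from it. We use the theory of exact module categories and their duals \cite[Chapter 7]{EGNO}.

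Fix $n\ge2$ and a primitive $2n$-th root of unity $\zeta$. Let $\Gamma_0=\langle g,h\rangle\cong(\mathbb Z/2n)^2$ and $\Gamma=\Gamma_0\rtimes\langle\tau\rangle$, where $\tau^2=1$ and $\tau g\tau=h$. Consider the Yetter-Drinfeld module over $\Gamma$ with basis $x,y$, of degrees $g,h$, and action
\[
g\cdot x=-x,\quad h\cdot x=\zeta x,\quad g\cdot y=\zeta y,\quad h\cdot y=-y,\quad\tau\cdot x=y.
\]
Its Nichols algebra $\toba$ is of super type $A$ and rank two \cite[\S5.1]{AA}. It is defined by the relations $x^2=y^2=(xy-\zeta yx)^n=0$ and has dimension $4n$. Its top degree is $2n$, and the top component is spanned by $(xy)^n$.

Let $U=\toba\#\ku\Gamma$, and let $U_{\le j}$ be the sum of its components of degree at most $j$. The subspace $B=\ku1+\ku x$ is a left coideal subalgebra of $U$. We denote by $\C_n$ the category of finite dimensional $B$-bimodules in left $U$-comodules, with tensor product $\otimes_B$.

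We shall use Skryabin's theorem \cite[Theorem 6.1]{Sk} in the following form. Let $B$ be a coideal subalgebra of a finite dimensional Hopf algebra $K$. Then every relative Hopf module is free over $B$, and $M\mapsto M/MB^+$ is an equivalence from relative Hopf modules to comodules over $K/KB^+$.

\begin{proposition}\label{prop:bimod}
$\C_n$ is a finite tensor category with $\ell(E(\one))\le4n$. It has a simple object $S$ with $S^{\otimes2n}\notin\C_n^{(2n-2)}$; hence $m(\C_n)\ge2n-1$. Moreover, $\C_n$ has a $\mathbb Z/2$-grading in which $S$ is odd and the even part admits a fiber functor.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the category of finite dimensional right $B$-modules in $U$-comodules. For $M\in\mathcal N$, the functor $\Hom_{\mathcal N}(-,U\otimes M)\cong\Hom_B(-,M)$ is exact by freeness. So $U\otimes M$ is injective, and $\mathcal N$ is an exact module category over the $U$-comodules. It is indecomposable, being generated by the simple object $B$. Its dual category is $\C_n$, which is therefore a finite tensor category.

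Similarly, $\Hom_{\mathcal N}(-,U)\cong\Hom_B(-,\ku)$ is exact. So the direct summand $\toba$ of $U=\bigoplus_{\gamma\in\Gamma}\toba\gamma$ is injective in $\mathcal N$, and it contains $B$. The right adjoint of the forgetful functor $\C_n\to\mathcal N$ is given by tensoring with the dual of $B$. It takes $\toba$ to an injective object of dimension $8n$ that contains $\one=B$. Nonzero objects of $\C_n$ have dimension at least $2$, so $\ell(E(\one))\le4n$.

As $U$ is pointed, every simple object of $\C_n$ is a quotient of $B\otimes\ku\gamma\otimes B$ for some $\gamma\in\Gamma$. A product of $r$ simple objects is then a quotient of
\[
B\otimes\ku\gamma_1\otimes B\otimes\dots\otimes\ku\gamma_r\otimes B.
\]
Hence every object of $\C_n^{(r)}$ has its matrix coefficients in $U_{\le r+1}$.

Let $S=B\otimes\ku\tau\otimes B$. Multiplication embeds $S$ in $U$, with image spanned by $\tau,x\tau,y\tau,xy\tau$. So its socle as a comodule is $\ku\tau$. This generates $S$ as a bimodule, and thus $S$ is simple. The image of $S^{\otimes2n}$ under multiplication is a left coideal of $U$ that contains $(x\tau)^{2n}=(xy)^n$. Therefore $S^{\otimes2n}$ has a coefficient outside $U_{\le2n-1}$, and does not lie in $\C_n^{(2n-2)}$.

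The decomposition $U=U_\ev\oplus U_\ev\tau$, with $U_\ev=\toba\#\ku\Gamma_0$, gives the grading. Let $K=U_\ev/(y)=B\#\ku\Gamma_0$. An even object $M$ is a right $B$-module in $K$-comodules, and we let $\omega(M)$ be its socle as a $K$-comodule. Since $K/KB^+=\ku\Gamma_0$, Skryabin's theorem shows that $M$ is a direct sum of Hopf modules $\ku\gamma\otimes B$. So $\omega$ is exact and $M\cong\omega(M)\otimes B$. The natural maps $\omega(M)\otimes\omega(M')\to\omega(M\otimes_BM')$ are then bijective, and $\omega(B)=\ku$. Thus $\omega$ is a fiber functor.
\end{proof}

Let $\D_q$ be the category of finite dimensional comodules over $\mathcal O_q(SL_2)$. It is $\mathbb Z/2$-graded, with the natural two-dimensional simple comodule $V$ odd. We recall the following facts; see \cite{AT,O}.
\begin{itemize}
\item $\D_q$ is Frobenius, and $E(\one)$ has length $1$ or $3$.
\item The summands of sums of tensor powers of $V$ form a full subcategory $\mathcal T_q$ that contains the projective objects. It is the additive Karoubi envelope of the Temperley-Lieb category with loop value $-q-q^{-1}$.
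\end{itemize}
The extension of a functor from $\mathcal T_q$ to $\D_q$ in the next proof is a known argument, cf.\ \cite{O,BEO}.

\begin{lemma}\label{lem:fiber}
Let $\C=\C_\ev\oplus\C_\odd$ be a $\mathbb Z/2$-graded finite tensor category with $\C_\odd\ne0$, and suppose that $\C_\ev$ admits a fiber functor. Then the even part of $\C\boxtimes\D_q$ admits a fiber functor for some $q\in\ku^\times$.
\end{lemma}

\begin{proof}
The fiber functor makes $\Vect$ a module category over $\C_\ev$. This is the category of right modules over the algebra $A=\underline{\operatorname{End}}(\ku)\in\C_\ev$. Let $\M=\M_\ev\oplus\M_\odd$ be the category of right $A$-modules in $\C$, so that $\M_\ev\cong\Vect$. It is indecomposable, being generated by the simple object $A$.

We check that $\M$ is exact. Even objects of $\M$ are projective, and $\C$ preserves the projective objects of $\M$. Let $M\in\M_\odd$, let $P\in\C$ be projective, and let $0\ne Y\in\C_\odd$. Then $P\otimes M$ is a direct summand of $P\otimes Y^*\otimes(Y\otimes M)$, which is projective because $Y\otimes M$ is even.

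Hence the $\C$-module endofunctors of $\M$ form a finite tensor category $\mathcal E$. Its objects correspond to $A$-bimodules in $\C$, so it is $\mathbb Z/2$-graded with nonzero odd part. Let $X$ be the direct sum of two copies of each odd simple object of $\mathcal E$. Then $X\cong X^*$. So for a suitable $q$ there is a monoidal functor $\Phi:\mathcal T_q\to\mathcal E$ with $\Phi(V)=X$.

The class of a nonzero object of $\mathcal T_q$ is a nonempty sum of Chebyshev polynomials in $[V]$. These polynomials are positive at $\operatorname{FPdim}X\ge2$. Therefore $\Phi(P)\ne0$ for a nonzero projective $P\in\D_q$, which we fix.

Extend $\Phi$ from the projective objects to a right exact functor $\tilde\Phi:\D_q\to\mathcal E$. By right exactness there are associative isomorphisms $\tilde\Phi(Y)\otimes\tilde\Phi(Z)\cong\tilde\Phi(Y\otimes Z)$. For $Y\in\mathcal T_q$, the natural map $\tilde\Phi(Y)\to\Phi(Y)$ is invertible, because it becomes so after tensoring with $\Phi(P)$. In particular $\tilde\Phi$ is monoidal. Every short exact sequence in $\D_q$ splits after tensoring with $P$, so its image is exact after tensoring with $\Phi(P)$. Hence $\tilde\Phi$ is exact.

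Now $\C\boxtimes\D_q$ acts exactly on $\M$ by $(Y\boxtimes Z)\cdot M=Y\otimes\tilde\Phi(Z)(M)$. Since $\tilde\Phi$ preserves parity, the even part preserves $\M_\ev\cong\Vect$. This action on $\Vect$ is the required fiber functor.
\end{proof}

\begin{theorem}\label{th:optimal}
Over any algebraically closed field there are co-Frobenius Hopf algebras $H$ with $m(H)$ arbitrarily large and
\[
m(H)\ge\tfrac16\,\ell(E(\ku))-1.
\]
The constant $1/6$ can be replaced by $1/4$ in positive characteristic, and by $1/2$ in characteristic $2$. In characteristic $0$, the inequality with constant $1/2$ holds for finite tensor categories with $m$ arbitrarily large.
\end{theorem}

\begin{proof}
The assertions in positive characteristic follow from Proposition \ref{prop:charp}, and the last assertion from Proposition \ref{prop:bimod}.

Let $\operatorname{char}\ku=0$. Choose $q$ as in Lemma \ref{lem:fiber} for $\C_n$, and let $\tilde\C$ be the even part of $\C_n\boxtimes\D_q$. By reconstruction \cite[Chapter 5]{EGNO}, $\tilde\C$ is the category of finite dimensional comodules over a Hopf algebra $H$. The injective hull of its unit is the external product of those in $\C_n$ and $\D_q$. It has length at most $12n$, so $H$ is co-Frobenius.

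The object $S\boxtimes V$ is simple and even, so $(S\boxtimes V)^{\otimes2n}$ lies in $\tilde\C_{[0]}=\tilde\C^{(m(H))}$. Forgetting the coaction on the second factor gives an exact monoidal functor $\tilde\C\to\C_n$ that takes simple objects to semisimple ones. Hence $S^{\otimes2n}\in\C_n^{(m(H))}$, and $m(H)\ge2n-1$ by Proposition \ref{prop:bimod}.
\end{proof}

Theorems \ref{th:main} and \ref{th:optimal} settle the order of growth of $m$, but leave the constant open.

\begin{question}
Is there an absolute constant $c$ such that $m(\C)\le\frac12\,\ell(E(\one))+c$ for every Frobenius tensor category $\C$?
\end{question}

\end{document}
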